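# On the limits of faster than light signalling with a single particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassi and Ghirardi have shown that an interferometric scheme due to Shiekh, based on the collapse of a one-particle wave function, cannot transmit a signal. Their argument concerns one type of device and neglects the overlap of the wave packets, which for a relativistic particle of positive energy does not vanish. We remove both restrictions. Sender and receiver may perform arbitrary adaptive sequences of operations and measurements, during a time $t$, in arbitrary regions at distance $d>t$, starting from any state. For a positive-energy particle of mass $m$, the sender can change no probability of the receiver by more than $5000\,(1+m\sigma)e^{-m\sigma}$, where $\sigma=\sqrt{d^2-t^2}$. The exponent is optimal. For one operation per party in convex regions we also find the exact supremum of the signal: it is $\sqrt3/2$ for every mass and every time, and it is approached with a phase shifter.

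## I. Introduction

In Ref. [1], Bassi and Ghirardi examined a proposal by Shiekh [2] for superluminal communication with one particle in a superposition of two distant wave packets. The classic no-signalling proofs [3] concern two subsystems, so they do not apply directly. Moreover, they assume that the subsystems do not interact, and the speed of light plays no role in them [4]. Ref. [1] traced the error in the proposal to a violation of unitarity, treating the two packets as non-overlapping.

This idealization matters. By Hegerfeldt's theorem [5], a localized relativistic particle of positive energy immediately develops tails outside its light cone. Eckstein and Miller [6] quantified the resulting acausal flow of probability. Eckstein, Horodecki, Miller and Horodecki [7] then proved that such a flow, combined with a local detection, does give a superluminal signal within the one-particle model. The conclusion of Ref. [1] therefore cannot hold exactly for such a particle, and one must ask how large the signal can be.

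Earlier quantitative work deals with the spreading of the wave function. It includes Ruijsenaars' estimates [8] and numerical studies of particular packets [6,9]. The strongest state-independent estimate known to us is due to Breteaux, Faupin and Grasselli [10], who build on a method of Sigal and Wu. With $\hbar=c=1$, they bound the amplitude for crossing a distance $d$ in a time $t$ by $e^{-m(d-t)}$ for convex regions. For general regions there is an additional polynomial in $d$. They allow time-dependent potentials anywhere in space, but do not treat measurements or general local operations.

In this paper we bound the signal itself, for all protocols confined to the two laboratories. The decay is governed by the invariant distance $\sigma=\sqrt{d^2-t^2}$, which is larger than $d-t$, and we prove that this rate cannot be improved. We also obtain exact constants on the light cone, where the bound of Ref. [10] is trivial.

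## II. The argument of Bassi and Ghirardi and its general setting

In Shiekh's scheme the particle is in the state $(|h+\rangle+|h-\rangle)/\sqrt2$. The sender passes $|h+\rangle$ through an interferometer, with or without a phase shifter, and then onto a counter. The receiver looks for $|h-\rangle$. Ref. [1] observes that the interferometer preserves the norm of the first term. If that term never reaches the receiver, his counter fires with probability $1/2$ in both cases.

We now formulate the general problem. The particle has wave functions in $L^2(\mathbb R^n)$, possibly with spin. Its free evolution is $U(\tau)=e^{-i\tau H}$, and $P_X$ is the projection on a region $X$. The sender's laboratory $A$ and the receiver's laboratory $B$ are Borel sets at distance $d>0$. Each party owns an apparatus with an arbitrary Hilbert space. The initial state $\Psi$ of particle and apparatuses is arbitrary, and by purification we may take it to be a unit vector.

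An *operation of the sender* is a unitary $W$, acting on the particle and her apparatus, which does not couple to the particle outside $A$:

$$W(1-P_A)=(1-P_A)\otimes w ,\tag{1}$$

with $w$ a unitary of the apparatus. Inside $A$ it is unrestricted. Operations of the receiver are defined likewise.

A *protocol* is any finite sequence of operations of the two parties at times $0\le s_1\le\dots\le s_N\le t$. At the end the receiver reads an effect $0\le E\le1$ on his apparatus. The *signal* $S$ is the absolute change in the probability of $E$ when the sender replaces her sequence by another one.

This description includes wave packet reduction and feedback, since outcomes can be stored in the apparatus and can control later operations. For example, $W=(1-P_A)\otimes1+P_A\otimes(\text{pointer flip})$ describes a counter whose silence collapses the wave function onto the complement of $A$.

Absorption and re-emission are included by adjoining to the ranges of $P_A$ and $P_B$ two mutually orthogonal spaces of stationary "absorbed" states. These drop out of every matrix element between the laboratories below. Devices acting continuously in time are strong limits of protocols, by Trotter's formula. Our bounds depend neither on $N$ nor on the strength of the operations, so they survive such limits.

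We shall consider two kinds of dynamics.

* *Strictly causal propagation*, meaning $P_BU(\tau)P_A=0$ for $|\tau|\le t$. This formalizes the idealization of Ref. [1], and it holds for the Dirac equation when $t\le d$ [11]. We shall find $S=0$, as one expects from the corresponding result in field theory [12].
* *Positive energy*, meaning $H=\sqrt{-\Delta+m^2}$ with $m\ge0$, position being that of Newton and Wigner [13].

Our main result concerns the second case. *For every dimension, pair of regions, initial state and protocol with $t<d$,*

$$\boxed{\,S\le 5000\,(1+m\sigma)\,e^{-m\sigma},\qquad \sigma=\sqrt{d^2-t^2}\,}\tag{2}$$

*and also*

$$S\le 300\,t/d .\tag{3}$$

## III. The propagation of a wave function outside the light cone

The proof of (2) and (3) uses only three properties of $H$. The first is $H\ge m$. The second is the finite propagation speed of the Klein–Gordon equation:

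$$P_Y\cos(\tau H)P_X=0\quad\text{for } |\tau|<\operatorname{dist}(X,Y).\tag{4}$$

The third is the IMS localization formula [14]. If $\chi$ is real, bounded and Lipschitz, and $y$ is in the domain of $H^2$, then $\chi y$ is in the domain of $H$ and

$$\|H\chi y\|^2=\operatorname{Re}\langle\chi^2y|H^2y\rangle+\big\||\nabla\chi|\,y\big\|^2 .\tag{5}$$

These properties also hold for $H^2=m^2+(-i\nabla-\mathbf A)^2+v$, with $\mathbf A$ and $v\ge0$ smooth, bounded and static, and with Dirichlet walls. Such fields and mirrors may therefore be placed anywhere.

We begin with an analyticity argument adapted from Fredenhagen's proof of the cluster theorem [15]. Let $\operatorname{dist}(X,Y)\ge D>0$, take unit vectors $\psi=P_X\psi$ and $\phi=P_Y\phi$, and set

$$f(z)=\langle\phi|e^{-izH}\psi\rangle .$$

This function is holomorphic for $\operatorname{Im}z<0$ and continuous up to the real axis. By (4) it is odd on $(-D,D)$. The rule $f(z)=-f(-z)$ therefore extends it holomorphically to the plane $\Omega$ cut along $(-\infty,-D]$ and $[D,\infty)$. The extension satisfies $f(0)=0$ and $|f(z)|\le e^{-m|\operatorname{Im}z|}$.

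Let $\rho(z)=\sqrt{D^2-z^2}$, with positive real part on $\Omega$. Since $(\rho+iz)(\rho-iz)=D^2$, one of the two factors has modulus at most $D$. Hence $\operatorname{Re}\rho\le D+|\operatorname{Im}z|$, and $fe^{m\rho}$ is bounded on $\Omega$. At the cuts $\operatorname{Re}\rho\to0$, so the Phragmén–Lindelöf principle gives $|fe^{m\rho}|\le1$.

The map $z\mapsto z/(D+\rho(z))$ sends $\Omega$ conformally onto the unit disc and fixes the origin. Schwarz's lemma now yields

$$|f(z)|\le\left|\frac{z}{D+\rho(z)}\right|e^{-m\operatorname{Re}\rho(z)} .\tag{6}$$

In particular, for regions of any shape,

$$\|P_BU(t)P_A\|\le\frac{t}{d+\sigma}\,e^{-m\sigma}.\tag{7}$$

Summing (7) over the operations of a protocol would give a bound growing with $N$. To avoid this we need estimates on derivatives.

Fix $a>0$ with $t+3a<d$. Let $A'$ and $B'$ be the closed $a$-neighbourhoods of $A$ and $B$, and put

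$$D=d-2a,\qquad F(\tau)=P_{B'}U(\tau)P_{A'} .$$

By (6), $F$ extends to a holomorphic operator function on $\Omega$. For $|z|<D$ we have $\operatorname{Re}\rho\ge\sqrt{\operatorname{Re}\rho^2}\ge\sqrt{D^2-|z|^2}$. Cauchy's estimate on a circle of radius $a$ then gives, for $0\le\tau\le t$,

$$\|F^{(\ell)}(\tau)\|\le\frac{\ell!}{a^{\ell}}M(\tau),\qquad M(\tau)=\frac{\tau+a}{D}\,e^{-m\sqrt{D^2-(\tau+a)^2}} .\tag{8}$$

Next let $\chi_A=\max\{0,1-\operatorname{dist}(\cdot,A)/a\}$, and define $\chi_B$ likewise. Suppose that $y$ is a vector for which $P_{B'}U(\tau)y$ is smooth in $\tau$, with derivatives $y_\ell$. Then $\chi_By_\ell$ is in the domain of $H$, and

$$\|H\chi_By_\ell\|^2\le\|y_\ell\|\,\|y_{\ell+2}\|+a^{-2}\|y_\ell\|^2 .\tag{9}$$

To see this, convolve $U(\tau)y$ in time with a smooth compactly supported approximate identity. The result lies in the domain of every power of $H$, and $H^2$ acts on it as $-\partial_\tau^2$. Formula (5) gives (9) for the smoothed vector. The inequality passes to the limit by weak compactness, because $H$ is closed. The same argument applies with $A$ in place of $B$ and $-\tau$ in place of $\tau$.

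Applying (9) to $F$ and to its adjoint, we obtain

$$\|H\chi_BF^{(\ell)}\|,\ \|F^{(\ell)}\chi_AH\|\le c_\ell\,\frac{M}{a^{\ell+1}},\qquad c_\ell^2=\ell!\,(\ell+2)!+(\ell!)^2 .$$

Thus $c_0^2=3$, $c_1^2=7$ and $c_2^2=52$. Products ending in $H$ are understood as their bounded extensions.

Now define

$$Z(\tau)=\chi_BU(\tau)\chi_A,\qquad R=Z'+iHZ .$$

Using (9) once more, with $y=\chi_AH\psi$, gives

$$\|HZH\|\le\sqrt{c_0c_2+c_0^2}\;\frac M{a^2}\le\frac{4M}{a^2}.$$

All higher derivatives obey locally uniform bounds of the same kind, so $HZ$, $ZH$ and $HZH$ are smooth in operator norm. Since $R'+iRH=Z''+iHZ'+iZ'H-HZH$ and $2+2\sqrt7+4<12$, we conclude that

$$Z(0)=0,\quad \|Z'\|\le\frac Ma,\quad \|R\|,\ \|Z'+iZH\|\le\frac{3M}{a},\quad \|R'+iRH\|\le\frac{12M}{a^2}.\tag{10}$$

## IV. The bound for an arbitrary protocol

### Reordering the operations

We first show that the signal is controlled by a single exchange between the laboratories.

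Move all the unitaries $w$ of (1) to the end of the protocol. This conjugates the remaining operations without changing their localization. The sender's $w$'s do not affect the probability of $E$, and the receiver's can be absorbed into $E$. We may therefore take $w=1$, so that $W_j-1=P(W_j-1)P$ with $P=P_A$ or $P_B$.

Let $\mathcal A$ and $\mathcal B$ be the sets of indices belonging to the two parties. In the interaction picture the evolution is

$$G=(1+X_N)\cdots(1+X_1),\qquad X_j=U(-s_j)(W_j-1)U(s_j).$$

Write $G_A$ and $G_B$ for the products containing only one party's factors. A superscript, as in $G^{>k}$, restricts the range of the indices.

Expand $G$ into monomials. A monomial involving both parties has a unique earliest pair of consecutive factors belonging to different parties. Grouping the monomials by this pair gives

$$G-G_A-G_B+1=\sum_{\substack{j\in\mathcal A,\ k\in\mathcal B\\ j<k}}G^{>k}X_kX_jG_A^{<j}+\sum_{\substack{j\in\mathcal B,\ k\in\mathcal A\\ j<k}}G^{>k}X_kX_jG_B^{<j}.\tag{11}$$

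Telescoping the two factors of $(G_A-1)(G_B-1)$ gives

$$G_AG_B-G_A-G_B+1=\sum_{j\in\mathcal A,\ k\in\mathcal B}G_A^{>j}X_jX_kG_B^{<k}.\tag{12}$$

Call a *history* any sequence $\xi_0,\dots,\xi_N$ of vectors of norm at most 1 whose jumps $U(s_j)(\xi_j-\xi_{j-1})$ are localized in $A$ for $j\in\mathcal A$, and in $B$ for $j\in\mathcal B$. For two histories put

$$T=\sum_{\substack{j\in\mathcal A,\ k\in\mathcal B\\ j<k}}\langle\zeta_k-\zeta_{k-1}|\xi_j-\xi_{j-1}\rangle .\tag{13}$$

Let $\eta$ be the supremum of $|T|$, and of the same quantity with the parties exchanged.

For unit vectors $\Psi$ and $\Phi$, the sequences $\xi_j=G_A^{\le j}\Psi$ and $\zeta_k=(G^{>k})^\dagger\Phi$ are histories. With this choice, the matrix element of the first sum in (11) is $-T$. The second sum is treated in the same way. So are the parts $j<k$ and $j>k$ of (12), up to complex conjugation. Each of these four sums has norm at most $\eta$, whence

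$$\|G-G_AG_B\|\le4\eta .$$

The unitary $G_A$ commutes with $E$. The probability of $E$ in the state $G_AG_B\Psi$ therefore equals that in $G_B\Psi$, whatever the sender does. The probabilities of an effect in two unit vectors differ by at most the distance between the vectors. Comparing two choices of the sender, with $\eta$ the larger of the two values, we obtain

$$S\le8\eta .\tag{14}$$

For strictly causal propagation every term of (13) vanishes, and $S=0$. This is the conclusion of Ref. [1], now for all devices and all states.

### Summing over the operations

For positive energy we estimate $T$ by two summations by parts. These replace the jumps, whose number is uncontrolled, by the histories themselves, whose norm is at most 1.

Let $\Psi(u)=U(u)\xi_j$ and $\Phi(u)=U(u)\zeta_j$ between the $j$-th operation and the next. Denote their jumps by $\Delta_j$ and $\Gamma_j$. Each of the cutoffs $\chi_A,\chi_B$ equals 1 on its own laboratory and 0 on the other, and $Z(0)=0$. Hence

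$$T=\sum_k\langle\Gamma_k|y(s_k)\rangle,\qquad y(s)=\sum_{s_j<s}Z(s-s_j)\Delta_j ,$$

where $j$ and $k$ may now run over both parties.

The function $y$ is continuous and piecewise smooth. It takes values in the domain of $H$, and $y(0)=0$. Differentiating $\langle\Phi(s)|y(s)\rangle$ between the jumps gives

$$T=\langle\Phi(t^+)|y(t)\rangle-\int_0^t\Big\langle\Phi(s)\Big|\sum_{s_j<s}R(s-s_j)\Delta_j\Big\rangle ds .\tag{15}$$

Similarly, for $Y=Z$ or $Y=R$, differentiating $Y(s-u)\Psi(u)$ with respect to $u$ gives

$$\sum_{s_j<s}Y(s-s_j)\Delta_j=Y(0)\Psi(s^-)-Y(s)\Psi(0^-)+\int_0^s(Y'+iYH)(s-u)\,\Psi(u)\,du .\tag{16}$$

This identity holds first for vectors $\xi_j$ in the domain of $H$, and then in general by density.

Put

$$I_1=\int_0^tM(\tau)\,d\tau,\qquad I_2=\int_0^t(t-\tau)M(\tau)\,d\tau .$$

By (10), $\|Z(t)\|\le I_1/a$, so (16) gives $\|y(t)\|\le4I_1/a$. Since $R(0)=Z'(0)$ and $M$ is increasing, (16) also bounds the integrand of (15) by $4M(s)/a+12a^{-2}\int_0^sM$. The same estimates hold with the parties exchanged, so

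$$\eta\le\frac{8I_1}{a}+\frac{12I_2}{a^2}.\tag{17}$$

The right-hand side no longer depends on the protocol.

### Choosing the cutoff

Write $\mu=m\sigma$. For $\mu<10$ the right-hand side of (2) exceeds 1, so we may assume $\mu\ge10$. Choose

$$a=\frac{\sigma}{3md}\le\frac d{30}.$$

With $r=\sqrt{d^2-\tau^2}\ge\sigma$ we have

$$D^2-(\tau+a)^2\ge r^2-6ad=r^2-\frac{2\sigma}{m}\ge\frac45r^2 .$$

In particular $t+3a<d$. We now use $\sqrt{1-u}\ge1-0.53\,u$ for $0\le u\le1/5$, together with $d/D\le15/14$ and $\frac{15}{14}e^{1.06}<3.1$. These give

$$M(\tau)\le3.1\,\frac{\tau+a}{d}\,e^{-mr}.$$

In the term proportional to $\tau$ we substitute $\tau\,d\tau=-r\,dr$. In $I_2$ we also use $t-\tau\le r^2/d$, and the fact that $r^2e^{-mr}$ decreases for $r\ge\sigma$. The result is

$$\frac{I_1}{a}\le3.1\left[\frac{3(1+\mu)}{\mu}+1\right]e^{-\mu}\le3.1\times4.3\;e^{-\mu},$$

$$\frac{I_2}{a^2}\le3.1\left[\frac{9(\mu^3+3\mu^2+6\mu+6)}{\mu^2}+3\mu\right]e^{-\mu}\le3.1\times15.3\;\mu e^{-\mu}.$$

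Thus $\eta\le580\,\mu e^{-\mu}$ and, by (14), $S\le4640\,\mu e^{-\mu}$. This proves (2).

For (3) we may assume $t\le d/8$. Take $a=d/4$, so that $M\le3/4$. Then (17) gives $\eta\le24\,t/d+72\,(t/d)^2\le33\,t/d$, and (14) completes the proof.

## V. An exactly solvable example

We now let the sender act once, at time 0. The receiver reads a counter at time $t>0$, described by any effect between $0$ and $P_B$. This case shows that the exponent in (2) is optimal, and it yields exact constants.

### The best device

Put $\delta=\|P_BU(t)P_A\|$. *If $\delta^2\le1/2$, the supremum of the signal over all states, operations and counters is*

$$S_1=2\delta\sqrt{1-\delta^2}.\tag{18}$$

Let $Q=U(-t)P_BU(t)$, and let $0\le C\le Q$ be the counter's effect in the Heisenberg picture. As before, take $w=1$. Write the states produced by the sender's two choices as $v\pm u$. Then

$$u=P_Au,\qquad \|u\|^2+\|v\|^2=1,\qquad \operatorname{Re}\langle u|v\rangle=0 .$$

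We may assume $u\neq0$. Put $q=\langle u|Cu\rangle/\|u\|^2$, so that $q\le\delta^2$. Since $C^2\le C$, we have $\|(C-q)u\|^2\le q(1-q)\|u\|^2$. Therefore

$$S=4\,|\operatorname{Re}\langle(C-q)u|v\rangle|\le4\|u\|\|v\|\sqrt{q(1-q)}\le2\delta\sqrt{1-\delta^2}.$$

Conversely, take $C=Q$, and let the sender choose between doing nothing and the phase shift $W=1-2P_A$. The supremum over states is

$$\|Q-WQW\|=2\|(1-P_A)QP_A\|=2\,\|P_AQP_A-(P_AQP_A)^2\|^{1/2}=2\delta\sqrt{1-\delta^2}.$$

This proves (18), and shows that a phase shifter is an optimal device. An ideal measurement of $P_A$ replaces $Q$ by $(Q+WQW)/2$. Choosing whether or not to induce this reduction thus gives exactly half of the optimal signal.

### The amplitude between two half-spaces

Let $H=\sqrt{-\Delta+m^2}$, $A=\{x_1\le0\}$ and $B=\{x_1\ge d\}$, with $d\ge t$. We first take $n=1$.

For $\beta,r>0$, deform the Fourier integral for the kernel of $e^{-\beta H}$ around the cut $[im,i\infty)$. The kernel at separation $r$ becomes

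$$\frac1\pi\int_m^\infty e^{-\kappa r}\sin\!\big(\beta\sqrt{\kappa^2-m^2}\big)\,d\kappa .$$

Between test functions whose supports are more than $t$ apart, we can continue to $\beta=it$. The kernel of $U(t)$ at separation $r>t$ is then $ig(r)$, where

$$g(r)=\frac1\pi\int_m^\infty e^{-\kappa r}\sinh\!\big(t\sqrt{\kappa^2-m^2}\big)\,d\kappa=\frac{mt\,K_1\big(m\sqrt{r^2-t^2}\big)}{\pi\sqrt{r^2-t^2}} .\tag{19}$$

The last expression is the familiar Bessel form of this kernel.

Measure positions from the edges of the two half-lines. Up to the factor $i$, the operator $P_BU(t)P_A$ becomes the Hankel operator on $L^2(0,\infty)$ with kernel $g(d+x+y)$. We use the standard factorization of such operators [16] as $\mathcal L\,\omega\,\mathcal L$. Here $\mathcal L$ is the Laplace transform, which is self-adjoint on $L^2(0,\infty)$ with norm $\sqrt\pi$ [17], and $\omega$ is multiplication by

$$\omega(\kappa)=\frac1\pi\,e^{-\kappa d}\sinh\!\big(t\sqrt{\kappa^2-m^2}\big)\,\mathbf 1_{\kappa\ge m}.$$

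Since $\kappa d-t\sqrt{\kappa^2-m^2}\ge m\sigma$, we have $0\le\omega\le e^{-m\sigma}/2\pi$. Hence $\delta\le\frac12e^{-m\sigma}$.

For $d=t$, the function $\omega$ tends to $1/2\pi$ at infinity. If $f_\lambda(x)=\sqrt\lambda\,f(\lambda x)$, dominated convergence gives

$$\langle f_\lambda|\mathcal L\omega\mathcal Lf_\lambda\rangle=\int_0^\infty\omega(\lambda\kappa)\,|\mathcal Lf(\kappa)|^2d\kappa\ \longrightarrow\ \frac{\|\mathcal Lf\|^2}{2\pi}\qquad(\lambda\to\infty).\tag{20}$$

Taking the supremum over unit vectors $f$ shows that $\delta=1/2$.

For $d>t$, use the trial function $\sqrt{2\lambda}\,e^{-\lambda x}$, where $\lambda=-g'(d)/g(d)$ is the mean of $\kappa$ with weight $\omega$. Jensen's inequality gives

$$\delta\ge\int_0^\infty\omega(\kappa)\frac{2\lambda}{(\lambda+\kappa)^2}\,d\kappa\ge\frac{g(d)^2}{2|g'(d)|}.$$

We evaluate this with (19) and $(K_1(z)/z)'=-K_2(z)/z$. Altogether,

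$$\frac{t}{2\pi d}\,\frac{K_1(m\sigma)^2}{K_2(m\sigma)}\le\delta\le\frac12e^{-m\sigma}\quad(d>t),\qquad\qquad\delta=\frac12\quad(d=t).\tag{21}$$

For $m=0$ the lower bound reads $t/4\pi d$.

These results hold in every dimension. A Fourier transform in the transverse directions replaces $m$ by $\sqrt{m^2+p_\perp^2}$. The function $\omega$ decreases with the mass, so by monotone convergence the essential supremum of the norm over $p_\perp$ is the one-dimensional value.

### Consequences

By (18) and (21), $S_1\ge\sqrt3\,\delta$ for two half-spaces. Moreover $K_1(\mu)^2/K_2(\mu)\sim\sqrt{\pi/2\mu}\;e^{-\mu}$. Let $S_{\max}$ be the supremum of the signal over all the protocols of Section II, for these regions. Combining the lower bound with (2), we find, at fixed $0<t<d$,

$$\lim_{m\to\infty}\frac{-\ln S_{\max}}{m}=\sqrt{d^2-t^2}.\tag{22}$$

Thus *the exponent in (2) is optimal*, and no adaptive protocol has a better rate than a single phase shift. For $m=0$ we get $S_{\max}\ge\sqrt3\,t/4\pi d$, so the linear behaviour in (3) is optimal too.

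Two convex regions at distance $d$ lie in half-spaces at the same distance. *With one operation per party in convex laboratories at distance $d\ge t$, therefore,*

$$S\le\min\Big\{\frac{\sqrt3}{2},\ e^{-m\sigma}\Big\},\tag{23}$$

*and the constant $\sqrt3/2$ is sharp at $d=t$, for every $m\ge0$ and $t>0$.*

The value $\delta=1/2$ also holds when $A$ is an interval in one dimension, or a ball in three, and $B$ is the whole exterior of its light cone at time $t$.

Consider first $A=[-b,b]$. The even and odd sectors have kernels $g(x-y)\pm g(x+y)$, with $0<y<b$ and $x>b+t$. By (19), $0\le g(r)\le1/[2\pi(r-t)]$. With $x'=x-t$, both kernels are thus dominated in modulus by

$$\frac1{2\pi}\left(\frac1{x'-y}+\frac1{x'+y}\right).$$

This is half the kernel of the Hilbert transform on even functions, which is an isometry. Hence $\delta\le1/2$.

For the reverse inequality, take $f$ of compact support in (20) and place $f_\lambda$ at the edges of $A$ and $B$. The term $g(x+y)$ is bounded there and $\|f_\lambda\|_1\to0$, so its contribution vanishes in the limit. Each sector therefore has norm exactly $1/2$.

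In three dimensions the kernel outside the light cone is $i$ times $-g'(r)/2\pi r$, which is nonnegative and rotation invariant. By Schur's test, its norm between any two concentric spheres is attained on constants. It therefore suffices to consider radial functions. For these, $r\psi(r)$ evolves as in the odd one-dimensional sector, and again $\delta=1/2$.

Consequently, *a free particle localized in an interval or a ball is later found outside the light cone with probability at most $1/4$, and this constant is sharp for every mass, radius and time.* This is the supremum over all states of the "outside probability" computed for particular packets in Ref. [9].

For the same regions, the violation of causality considered in Ref. [6] is the initial probability in $A$ minus the final probability in its causal future. It equals $\langle P_A+Q-1\rangle$. By the identity $\|P_A+Q\|=1+\|QP_A\|$ for two projections, its supremum is exactly $1/2$. The effect was found to be transient for the packets studied in Ref. [6], but its supremum over states does not decay with time.

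## VI. Conclusions

The conclusion of Ref. [1] extends to every one-particle protocol. It is exact when propagation is strictly causal. For positive energy it holds up to an error which is exponentially small in the invariant distance between the laboratories, with the optimal rate. The gain over the rate $m(d-t)$ can be very large: for an electron with $d=1$ m and $d-t=10^{-12}$ m, one has $m(d-t)\approx2.6$, whereas $m\sigma\approx3.7\times10^6$.

We do not claim that the prefactors in (2) and (3) are optimal, and the constant $\sqrt3/2$ refers to one operation per party. Nor is the residual signal a prediction of a real superluminal telegraph, since Newton–Wigner operations are not local in the sense of quantum field theory [18]. Our bounds show how little the one-particle description can violate relativistic causality even when all such operations are allowed.
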